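\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Short proofs of the countability and polygon theorems for Okounkov bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
K\"uronya, Lozovanu and Maclean (\cite{KLM12}) proved that big line bundles on smooth projective varieties give rise to only countably many Okounkov bodies, and they determined the Okounkov bodies of $\R$-divisors on surfaces. We give short proofs of both theorems. For the first, we use an automorphism of $\CC$ to move all the data into a fixed countable field. For the second, we exhibit the Okounkov body of a big divisor as a linear image of one explicit polytope. The proofs use no Hilbert schemes, no Zariski decompositions and no structure theorems for Okounkov bodies.
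\end{abstract}

\maketitle

\section*{Introduction}

Consider a smooth complex projective variety $X$ of dimension $n$ together with an admissible flag, that is, a chain
\[
Y_\bullet\ :\ X=Y_0\ \supseteq\ Y_1\ \supseteq\ \ldots\ \supseteq\ Y_n=\{\mathrm{pt}\}
\]
in which $Y_i$ is smooth, irreducible and of codimension $i$. For an $\R$-divisor $G=G_0$ on $X$, let $\nu_i(G)$ be the coefficient of $Y_i$ in $G_{i-1}$, where $G_i=(G_{i-1}-\nu_i(G)Y_i)|_{Y_i}$. The map $\nu=(\nu_1,\ldots,\nu_n)$ is linear. It sends integral divisors into $\Z^n$ and effective divisors into the closed orthant $\R^n_+$. The Okounkov body of a big line bundle $\mathcal L=\OO_X(D)$ (\cite{Ok96}, \cite{LM09}, \cite{KK08}) is the compact convex set
\[
\Delta_{Y_\bullet}(X;\mathcal L)\ =\ \text{closed convex hull of }\{\nu(G)/m \mid m\geq 1,\ G\in|mD|\}.
\]
For an $\R$-divisor $D$ the definition, as in \cite{KLM12}, is
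\[
\Delta_{Y_\bullet}(X;D)\ =\ \overline{\{\nu(G)\mid G\geq 0,\ G\sim_\R D\}}.
\]
This set is convex because $\nu$ is linear.

The purpose of this note is to simplify the proofs of the two main theorems of \cite{KLM12}. The first one is the subject of Section 1.

\begin{theoremA}
Fix $n\geq 1$. As $X$ ranges over the smooth complex projective varieties of dimension $n$, $Y_\bullet$ over the admissible flags on $X$ and $\mathcal L$ over the big line bundles on $X$, only countably many convex bodies $\Delta_{Y_\bullet}(X;\mathcal L)\subseteq\R^n$ occur.
\end{theoremA}

The proof in \cite{KLM12} passes to global Okounkov cones and parametrises flags by multigraded Hilbert schemes. It then combines the generic constancy of Okounkov bodies in families \cite[Theorem 5.1]{LM09} with an induction on the dimension of the base. We observe instead that the Okounkov body depends only on the underlying schemes, so that it is unchanged by automorphisms of $\CC$. Conjugating varieties and passing to countable fields of definition are classical devices; compare Urech's countability theorem for degree sequences of rational maps \cite{Ur18}.

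The second theorem, proved in Section 2, concerns surfaces. Here ``increasing'' is meant in the weak sense, and a piecewise linear function has finitely many pieces.

\begin{theoremB}
Let $D$ be an $\R$-divisor on a smooth complex projective surface $S$, and let $(C,x)$ be an admissible flag. If $\Delta_{(C,x)}(S;D)$ is non-empty, for instance if $D$ is big, then it is a finite, possibly degenerate, polygon of the form
\begin{equation}\label{shape}
\{(t,y)\in\R^2\mid \lambda\leq t\leq\mu,\ \alpha(t)\leq y\leq\beta(t)\}.\tag{$*$}
\end{equation}
Here $0\leq\lambda\leq\mu$ are real numbers and $0\leq\alpha\leq\beta$ are continuous piecewise linear functions on $[\lambda,\mu]$ with rational slopes, $\alpha$ being convex and increasing and $\beta$ concave. Conversely, every set of the form \eqref{shape} is a translate of the Okounkov body of an $\R$-divisor on a smooth projective toric surface.
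\end{theoremB}

The proofs of the direct implication that we know, namely the original one and its exposition by Ro\'e and Szemberg \cite[Section 2]{RS22}, have two stages. One first quotes \cite[Theorem 6.4]{LM09}, which expresses $\alpha$ and $\beta$ through the Zariski decomposition of $D-tC$, and which rests on the theory of slices and restricted volumes. One then follows that decomposition as $t$ varies. The treatment of non-big divisors by Choi, Park and Won \cite{CPW16} starts from the same formula.

Our argument needs neither stage. To each effective $Z$ with $D-Z$ nef we attach a vertical segment in the plane, and for big $D$ these segments fill out the Okounkov body. Replacing $Z$ by its minimum with one suitable divisor $F$ can only enlarge the segment. So it suffices to let $Z$ range over a polytope of subdivisors of $F$, and the Okounkov body is a projection of a polytope. Taking minima also gives the monotonicity of $\alpha$ and settles the non-big case.

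Two of the ingredients are taken from Bauer's proof of the existence of Zariski decompositions (\cite{Ba09}, see also \cite{BCK12}): the maximum of two nef divisors is nef, and nef subdivisors form a polytope. For the converse we keep the toric construction of \cite{KLM12}, which is credited there to a suggestion of Boucksom, and verify it directly for real coefficients. We do not revisit the further results of \cite{KLM12} on $\Q$-divisors and on non-polyhedral bodies.

\section{Countability via conjugation}

Theorem A will follow from a statement about semigroups. Given $X$, $Y_\bullet$ and integral divisors $D_1,\ldots,D_r$ on $X$, put
\[
\Gamma_{Y_\bullet}(D_1,\ldots,D_r)=\big\{(\nu(G),m)\in\N^n\times\Z^r\ \big|\ G\in|m_1D_1+\cdots+m_rD_r|\big\}.
\]

\begin{theorem}\label{semigroups}
Only countably many sets $\Gamma_{Y_\bullet}(D_1,\ldots,D_r)$ occur as $X$, $Y_\bullet$ and the $D_j$ vary.
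\end{theorem}

\begin{proof}
Fix a transcendence basis $B$ of $\CC$ over $\Q$ and a countably infinite subset $B_0\subseteq B$. The algebraic closure $k$ of $\Q(B_0)$ in $\CC$ is countable. Any finite subset of $\CC$ is carried into $k$ by some automorphism of $\CC$. Indeed, its elements are algebraic over $\Q(B_1)$ for a finite set $B_1\subseteq B$. A permutation of $B$ taking $B_1$ into $B_0$ defines an automorphism of $\Q(B)$, which extends to the algebraic closure $\CC$.

Now embed $X$ in some $\PP^N$. Choose finitely many generators for the homogeneous ideals of the $Y_i$ and of the components of the $D_j$, and choose an automorphism $\sigma$ of $\CC$ carrying all their coefficients into $k$. Acting on coefficients, $\sigma$ defines an automorphism $g$ of the scheme $\PP^N_\CC$ (not a morphism over $\CC$), which takes the subvariety with ideal $I$ to the subvariety with ideal $\sigma(I)$.

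Integrality, dimension and regularity are properties of schemes, so $g(Y_\bullet)$ is an admissible flag on the smooth projective variety $g(X)$. Effective divisors, principal divisors, coefficients and restrictions of divisors are also defined without reference to the ground field. Hence $G\mapsto g(G)$ is a bijection from $|\sum m_jD_j|$ to $|\sum m_jg(D_j)|$ which preserves $\nu$, and
\[
\Gamma_{Y_\bullet}(D_1,\ldots,D_r)=\Gamma_{g(Y_\bullet)}(g(D_1),\ldots,g(D_r)).
\]
The right-hand side is determined by a finite list of integers and of polynomials over $k$. There are countably many such lists.
\end{proof}

\begin{proof}[Proof of Theorem A]
The body $\Delta_{Y_\bullet}(X;\OO_X(D))$ is determined by $\Gamma_{Y_\bullet}(D)$.
\end{proof}

\begin{remark}
The degree of a line bundle on a curve is a sum of orders of vanishing on the normalisation, so $g$ also preserves numerical equivalence. Theorem \ref{semigroups} therefore remains true if $G$ ranges over the effective integral divisors numerically equivalent to $\sum m_jD_j$. Taking for the $D_j$ a basis of $N^1(X)$ gives the countability of global Okounkov cones \cite[Theorem 1.1]{KLM12}.
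\end{remark}

\section{Okounkov bodies on surfaces as projections of polytopes}

We now fix a smooth projective surface $S$, an ample divisor $H$ and an admissible flag $(C,x)$, and abbreviate $\Delta_{(C,x)}(S;D)$ to $\Delta(D)$. Divisors have real coefficients unless stated otherwise, and curves are irreducible. Besides Serre vanishing and Riemann--Roch on $C$, we use the following textbook facts.
\begin{enumerate}
\item The sum of a nef and an ample divisor is ample, and the pseudo-effective classes $\xi$ with $\xi\cdot H=1$ form a compact set (Kleiman; \cite[Corollary 1.4.10 and Theorem 1.4.29]{La04}).
\item A divisor is big if and only if it is the sum of an ample and an effective divisor \cite[Proposition 2.2.22]{La04}. This is the case for any $M$ with $M^2>0$ and $M\cdot H>0$ (subtract a small ample divisor to make $M$ rational, and apply \cite[Corollary V.1.8]{Ha77}).
\item Say that a polytope has \emph{rational normals} if it is defined by finitely many inequalities $\ell(u)\geq c$, with $\ell$ a rational linear form and $c$ real. This property passes to images under rational linear maps, by Fourier--Motzkin elimination \cite[Section 1.2]{Zi95}.
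\end{enumerate}

Note that a non-empty polytope in $\R^2_+$ with rational normals has the form \eqref{shape} as soon as it has a least element for the coordinatewise order. Indeed, solving its inequalities for $y$ writes $\alpha$ as a maximum, and $\beta$ as a minimum, of finitely many affine functions with rational slopes. The least element shows that the convex function $\alpha$ attains its minimum at $\lambda$, so $\alpha$ is increasing.

Let $D$ be a pseudo-effective divisor. We define
\[
\cZ=\{Z\geq 0\mid D-Z\text{ is nef}\},
\]
and attach to each $Z\in\cZ$ the vertical segment
\[
I(Z)=\nu(Z)+\{0\}\times[0,(D-Z)\cdot C].
\]
Let $\Pi\subseteq\R^2_+$ be the union of these segments. We shall show that $\Pi$ has the form \eqref{shape}, and then compare it with $\Delta(D)$. Write $Z\wedge Z'$ for the coefficientwise minimum of two divisors. The first assertion below is Bauer's observation \cite{Ba09}.

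\begin{proposition}\label{min}
If $Z,Z'\in\cZ$, then $Z\wedge Z'\in\cZ$. If moreover $\nu_1(Z)\leq\nu_1(Z')$, then $I(Z)\subseteq I(Z\wedge Z')$.
\end{proposition}

\begin{proof}
Put $W=Z\wedge Z'$. A given curve $E$ is absent from at least one of the effective divisors $Z-W$ and $Z'-W$, say from the first. Then
\[
(D-W)\cdot E=(D-Z)\cdot E+(Z-W)\cdot E\geq 0.
\]
Thus $W\in\cZ$.

If $\nu_1(Z)\leq\nu_1(Z')$, the effective divisor $G=Z-W$ does not contain $C$. So $\nu_1(G)=0$ and $0\leq\nu_2(G)=\ord_x(G|_C)\leq G\cdot C$. Passing from $I(Z)$ to $I(W)$ lowers the bottom endpoint by $\nu_2(G)$ and raises the top endpoint by $G\cdot C-\nu_2(G)$.
\end{proof}

The next statement could be read off from Fujita's version of the Zariski decomposition \cite{Fu79}. A standard argument on extremal rays (compare \cite[Lemma 1.22]{KM98}) is enough.

\begin{proposition}\label{max}
There is an $F\in\cZ$ such that $\nu_1(Z)\leq\nu_1(F)$ for all $Z\in\cZ$.
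\end{proposition}

\begin{proof}
Let $K\subseteq N^1(S)_\R$ be the pseudo-effective cone. Suppose that $\xi$ spans an extremal ray of $K$ and that $\xi\cdot E<0$ for some curve $E$. Write $\xi=\lim\,[a_jE+G_j]$ with $a_j\geq0$ and $G_j$ effective, not containing $E$. Intersecting with $H$ shows that the $a_j$ are bounded, so we may assume $a_j\to a$. Then $\xi-a[E]$ lies in $K$ and meets $E$ non-negatively. Hence $a>0$, and by extremality $\xi$ is a positive multiple of $[E]$. Thus every extremal class is nef or effective. Having a compact base, $K$ is generated by its extremal rays, so every class in $K$ is the sum of a nef class and an effective class.

Let $\mu\geq 0$ be the largest number with $[D-\mu C]\in K$; it exists because $K$ is closed and $C\cdot H>0$. Choose $N\geq0$ with $D-\mu C-N$ nef, and put $F=\mu C+N\in\cZ$. For any $Z\in\cZ$ the divisor $D-\nu_1(Z)C$ is pseudo-effective, so $\nu_1(Z)\leq\mu\leq\nu_1(F)$.
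\end{proof}

\begin{proposition}\label{polygon}
The set $\Pi$ has the form \eqref{shape}.
\end{proposition}

\begin{proof}
Take $F$ as in Proposition \ref{max}, with components $E_1,\ldots,E_r$. By Proposition \ref{min} we have $I(Z)\subseteq I(Z\wedge F)$ for every $Z\in\cZ$, so only divisors $Z\leq F$ are needed to cover $\Pi$. If $0\leq Z\leq F$, then $D-Z=(D-F)+(F-Z)$ is automatically non-negative on every curve other than the $E_i$. Therefore $\Pi$ is the image of the polytope
\[
\left\{(Z,s)\in\Big(\bigoplus_{i=1}^r\R E_i\Big)\times\R\ \middle|\
\begin{array}{l}
0\leq Z\leq F,\\
(D-Z)\cdot E_i\geq 0\ \text{ for all } i,\\
0\leq s\leq (D-Z)\cdot C
\end{array}\right\}
\]
under the integral linear map $(Z,s)\mapsto\nu(Z)+(0,s)$. The linear parts of these inequalities have integer coefficients. By (3), $\Pi$ is a polytope with rational normals.

Choose $p\in I(Z)$ minimising the first coordinate on $\Pi$, and $p'\in I(Z')$ minimising the second. The point $\nu(Z\wedge Z')$ belongs to $\Pi$. It is coordinatewise at most $\nu(Z)\leq p$ and at most $\nu(Z')\leq p'$, so it is the least element of $\Pi$.
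\end{proof}

\begin{proposition}\label{compare}
We have $\Delta(D)\subseteq\Pi$. If $D$ is big, then equality holds. If $D$ is not big, then $\Pi$ has empty interior.
\end{proposition}

\begin{proof}
If $G\geq0$ and $G\sim_\R D$, then $D-G$ is numerically trivial, hence nef. So $G\in\cZ$ and $\nu(G)\in\Pi$. As $\Pi$ is closed, $\Delta(D)\subseteq\Pi$.

For the opposite inclusion we first check that
\begin{equation}\label{ample}
\{0\}\times[0,A\cdot C]\subseteq\Delta(A)\quad\text{for every ample }A.\tag{$**$}
\end{equation}
By definition $c\Delta(A)+c'\Delta(A')\subseteq\Delta(cA+c'A')$ for $c,c'>0$, so we may take $A$ integral. Let $m\gg0$. Some member of $|mA|$ misses $x$, which gives $(0,0)\in\Delta(A)$. By Riemann--Roch, $\OO_C(mA)$ has a non-zero section whose order at $x$ lies between $mA\cdot C-g(C)$ and $mA\cdot C$. This section lifts to $S$, because $H^1(S,\OO_S(mA-C))=0$. Letting $m\to\infty$ gives $(0,A\cdot C)\in\Delta(A)$, and \eqref{ample} follows by convexity.

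Suppose that $D$ is big, and write $D=A+B$ with $A$ ample and $B\geq0$. For $Z\in\cZ$ and $0<\varepsilon<1$, the divisor $Z_\varepsilon=(1-\varepsilon)Z+\varepsilon B$ is effective, and $D-Z_\varepsilon=(1-\varepsilon)(D-Z)+\varepsilon A$ is ample. By \eqref{ample},
\[
I(Z_\varepsilon)\ \subseteq\ \nu(Z_\varepsilon)+\Delta(D-Z_\varepsilon)\ \subseteq\ \Delta(D).
\]
Letting $\varepsilon\to0$ gives $I(Z)\subseteq\Delta(D)$. Hence $\Delta(D)=\Pi$.

Finally, suppose that $\Pi$ has an interior point. Then it contains two distinct points with the same first coordinate $t>0$. By Proposition \ref{min} they lie on a single segment $I(W)$, so the nef divisor $M=D-W$ satisfies $M\cdot C>0$. For small $\varepsilon\in(0,t)$ we get $(M+\varepsilon C)^2>0$ and $(M+\varepsilon C)\cdot H>0$, so $M+\varepsilon C$ is big. Since $D-(M+\varepsilon C)=W-\varepsilon C$ is effective, $D$ is big too.
\end{proof}

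\begin{proof}[Proof of Theorem B]
If $\Delta(D)$ is non-empty, then $D$ is pseudo-effective. For big $D$, Propositions \ref{polygon} and \ref{compare} show that $\Delta(D)=\Pi$ has the form \eqref{shape}. Otherwise $\Pi$ has the form \eqref{shape} and empty interior, so it is a point, a vertical segment or a segment of non-negative rational slope. The same then holds for its non-empty closed convex subset $\Delta(D)$, which is therefore again of the form \eqref{shape}.

For the converse, let $\Delta$ be of the form \eqref{shape}, translated so that its least element $(\lambda,\alpha(\lambda))$ is the origin. It is defined by finitely many inequalities with inner normals $(\pm1,0)$, $(-p,1)$ and $(q,-1)$, where $p,q\in\Q$ and $p\geq0$. None of these vectors lies in the open first quadrant. Together with $(0,\pm1)$ they therefore span the rays of a complete fan having $\R^2_+$ as a cone. Subdividing the other cones, we obtain the fan of a smooth projective toric surface $S$ \cite[Sections 2.5 and 2.6]{Ful93}.

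Let $w_1=(1,0)$, $w_2=(0,1),w_3,\ldots,w_l$ be the primitive generators of its rays, and $T_1,\ldots,T_l$ the corresponding invariant curves. Put $a_i=-\min_{u\in\Delta}\langle u,w_i\rangle$ and $D=\sum a_iT_i$. Then $a_1=a_2=0$ and
\[
\Delta=\{u\in\R^2\mid a_i+\langle u,w_i\rangle\geq0\text{ for all }i\}.
\]
The cone $\R^2_+$ gives a chart $\operatorname{Spec}\CC[z_1,z_2]$ on which $D$ is zero. We take as flag the curve $C=T_1$, given there by $z_1=0$, and the origin $x$. Thus $\nu(D)=0$. For a non-zero polynomial $f\in\CC[z_1,z_2]$, the vector $\nu(\dv f)$ is the lexicographically smallest exponent occurring in $f$. On the other hand $\ord_{T_i}f$ is the minimum of $\langle u,w_i\rangle$ over all exponents $u$ of $f$, since $T_i$ is an axis in a chart whose coordinates are Laurent monomials in $z_1,z_2$. Hence
\[
\langle\nu(\dv f),w_i\rangle\geq\ord_{T_i}f .
\]

If $u\in\Delta$, the divisor
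\[
D+u_1\dv z_1+u_2\dv z_2=\sum_i(a_i+\langle u,w_i\rangle)T_i
\]
is effective and $\nu$ sends it to $u$. So $\Delta\subseteq\Delta(D)$.

Now let $G\sim_\R D$ be effective. By unique factorisation, $G=D+\sum c_j\dv f_j$ with $c_j\in\R$ and pairwise non-proportional irreducible $f_j\in\CC[z_1,z_2]$. Restricting to the chart shows that $c_j\geq0$. Consequently
\[
a_i+\langle\nu(G),w_i\rangle\ \geq\ a_i+\sum_j c_j\ord_{T_i}f_j\ \geq\ 0
\]
for all $i$, the middle term being the coefficient of $T_i$ in $G$. Thus $\nu(G)\in\Delta$, and so $\Delta(D)=\Delta$. If $\Delta$ has non-empty interior, then $D$ is big by Proposition \ref{compare}.
\end{proof}

\begin{remark}
The toric computation above is \cite[Proposition 6.1]{LM09} for surfaces, with real coefficients. The formula of \cite[Theorem 6.4]{LM09}, where the earlier proofs begin, can now be recovered as well. Let $t$ be the first coordinate of a point of $\Pi$, and let $D-tC=P_t+N_t$ be the Zariski decomposition. By the minimality of the negative part, $tC+N_t$ is the least $Z\in\cZ$ with $\nu_1(Z)=t$. Proposition \ref{min} then shows that the slice of $\Pi$ over $t$ is
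\[
I(tC+N_t)=\{t\}\times\big[\ord_x(N_t|_C),\ \ord_x(N_t|_C)+P_t\cdot C\big].
\]
For a pseudo-effective divisor which is not big, this formula describes the limiting Okounkov body studied in \cite{CPW16}. By Proposition \ref{polygon}, that body also has the form \eqref{shape}.
\end{remark}

\begin{thebibliography}{KLM12}

\bibitem[Ba09]{Ba09} T. Bauer, \emph{A simple proof for the existence of Zariski decompositions on surfaces}, J. Algebraic Geom. \textbf{18} (2009), 789--793.

\bibitem[BCK12]{BCK12} T. Bauer, M. Caib\u ar, G. Kennedy, \emph{Zariski decomposition: a new (old) chapter of linear algebra}, Amer. Math. Monthly \textbf{119} (2012), 25--41.

\bibitem[CPW16]{CPW16} S. R. Choi, J. Park, J. Won, \emph{Okounkov bodies and Zariski decompositions on surfaces}, \texttt{arXiv:1603.00618}.

\bibitem[Fu79]{Fu79} T. Fujita, \emph{On Zariski problem}, Proc. Japan Acad. Ser. A \textbf{55} (1979), 106--110.

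\bibitem[Ful93]{Ful93} W. Fulton, \emph{Introduction to Toric Varieties}, Annals of Mathematics Studies \textbf{131}, Princeton University Press, 1993.

\bibitem[Ha77]{Ha77} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics \textbf{52}, Springer, 1977.

\bibitem[KK08]{KK08} K. Kaveh, A. Khovanskii, \emph{Convex bodies and algebraic equations on affine varieties}, \texttt{arXiv:0804.4095}.

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Tracts in Mathematics \textbf{134}, Cambridge University Press, 1998.

\bibitem[KLM12]{KLM12} A. K\"uronya, V. Lozovanu, C. Maclean, \emph{Convex bodies appearing as Okounkov bodies of divisors}, Adv. Math. \textbf{229} (2012), 2622--2639. Numbering refers to \texttt{arXiv:1008.4431}.

\bibitem[La04]{La04} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Ergebnisse der Mathematik und ihrer Grenzgebiete (3) \textbf{48}, Springer, 2004.

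\bibitem[LM09]{LM09} R. Lazarsfeld, M. Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\bibitem[Ok96]{Ok96} A. Okounkov, \emph{Brunn--Minkowski inequality for multiplicities}, Invent. Math. \textbf{125} (1996), 405--411.

\bibitem[RS22]{RS22} J. Ro\'e, T. Szemberg, \emph{On the number of vertices of Newton--Okounkov polygons}, Rev. Mat. Iberoam. \textbf{38} (2022), 1383--1397.

\bibitem[Ur18]{Ur18} C. Urech, \emph{Remarks on the degree growth of birational transformations}, Math. Res. Lett. \textbf{25} (2018), 291--308.

\bibitem[Zi95]{Zi95} G. M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics \textbf{152}, Springer, 1995.

\end{thebibliography}
\end{document}
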